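\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HFLa}{\widehat{\mathrm{HFL}}}

\title{Link Floer homology and the complexity of fibering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is NP-complete to decide whether the exterior of an alternating link fibers over the circle. The same construction shows that recognizing surface bundles is NP-hard among closed hyperbolic three-manifolds, and that it is NP-hard to decide whether a link has a fibered orientation. The proofs rest on a criterion, obtained from link Floer homology, which reads off the fibered classes of an alternating link from the winding numbers of its projection.
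\end{abstract}

\maketitle

\section{Introduction}

The fibrations of a three-manifold over the circle are organized by the Thurston norm: their cohomology classes fill the open cones on certain faces of its unit ball~\cite{Thurston}. For a link exterior, Ozsv\'ath and Szab\'o~\cite{OS} showed that link Floer homology determines this ball. Their method is to cable the link, which turns a cohomology class into the class of a Seifert surface. For an alternating link there is no cancellation in the Euler characteristic of link Floer homology, so the ball can be read from the Alexander polynomial.

We use these ideas to study how hard it is to decide whether a three-manifold fibers. There are algorithms for this problem, see~\cite{TW,Schleimer,CT}, and Schleimer~\cite{Schleimer} placed it in NP for irreducible, atoroidal manifolds. As far as we know, no hardness result was available. Our main theorem settles the complexity for alternating links.

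\begin{theorem}
\label{thm:Main}
The problem of deciding, from a connected alternating diagram, whether the link exterior fibers over the circle is NP-complete. It remains so for hyperbolic links all of whose linking numbers vanish.
\end{theorem}

The closest antecedent is Lackenby's theorem that it is NP-hard to bound the Thurston complexity of an unoriented link from above~\cite{LackenbyHard}. There, as here, the difficulty lies in choosing a cohomology class. Computing the norm of a given class is in NP~\cite{LackenbyCert}, and is not expected to be NP-hard. Other NP-hard problems in dimension three include knot genus in an arbitrary manifold~\cite{AHT}, Heegaard genus~\cite{BDS}, and embeddability in $\R^3$~\cite{MRST}. Each of these hardness results concerns a numerical bound or an embedding, rather than the recognition of bundles.

To prove Theorem~\ref{thm:Main}, we describe the fibered classes of an alternating link. Let $L\subset S^3$ be an oriented link with components $L_1,\dots,L_\ell$, meridians $\mu_1,\dots,\mu_\ell$ and exterior $X$, and fix a connected diagram for it on $S^2$. Each region $R$ of the diagram has a \emph{winding vector} $w(R)\in\Z^\ell$. Its $i^{th}$ coordinate increases by one when we cross $L_i$ from right to left, and this determines $w$ up to an overall translation. Given $\theta\in H^1(X;\Z)$, write $\theta_i=\theta(\mu_i)$, and define the \emph{potential} of $R$ by
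$$\varphi(R)=\sum_{i=1}^\ell \theta_i\, w_i(R).$$
Let $U_s$ be the union of the closed regions with potential greater than $s$. The \emph{level graph} $\Lambda_s$ is the simple bipartite graph whose vertices are the regions of potential $s$ and the components of $U_s$. A region is joined to a component when they share an edge of the diagram.

\begin{theorem}
\label{thm:Criterion}
Let $L$ be a link with at least two components and a connected alternating diagram. Let $\theta\in H^1(X;\Z)$ satisfy $\theta_i\neq0$ for all $i$. Then $\theta$ is fibered if and only if every level graph $\Lambda_s$ is a forest.
\end{theorem}

When all the $\theta_i$ equal one, fibering of alternating links was characterized by Murasugi~\cite{Murasugi}; see also Gabai~\cite{Gabai}. For other classes, the Thurston ball and its fibered faces have been studied in special families, such as two-bridge links~\cite{Cigna} and chain links~\cite{BT}. The vertices of the Newton polytope of an alternating link also appear in~\cite{PS}. Our proof uses Crowell's expansion of the Alexander polynomial in arborescences~\cite{Crowell}, and the contraction method of Edmonds~\cite{Edmonds}.

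Theorem~\ref{thm:Criterion} shows that the hardness comes from the number of components.

\begin{cor}
\label{cor:Algorithms}
For a connected alternating diagram with $N$ crossings and $\ell\geq2$ components, one can decide in polynomial time whether a given class with all $\theta_i\neq 0$ is fibered. One can decide in time $N^{O(\ell)}$ whether $X$ fibers.
\end{cor}

Surgery and cabling carry Theorem~\ref{thm:Main} to two other settings.

\begin{theorem}
\label{thm:Closed}
The following problems are NP-hard.
\begin{enumerate}
\item Given a triangulation of a closed, oriented three-manifold, promised to be hyperbolic, decide whether it fibers over the circle.
\item Given a link diagram, decide whether some orientation of the link makes it a fibered link.
\end{enumerate}
\end{theorem}

For closed, oriented $Y$, the manifold $S^1\times Y$ is symplectic exactly when $Y$ fibers~\cite{FV}. So it is also NP-hard to decide whether a four-manifold of this form is symplectic.

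Section~\ref{sec:Background} collects the facts we need about fibered classes and link Floer homology. Section~\ref{sec:Criterion} proves Theorem~\ref{thm:Criterion} and Corollary~\ref{cor:Algorithms}. Theorem~\ref{thm:Main} is proved in Section~\ref{sec:Main}, and Theorem~\ref{thm:Closed} in Section~\ref{sec:Closed}. Section~\ref{sec:Examples} applies the criterion to two families of links.

\section{Background on fibered classes}
\label{sec:Background}

\subsection{Definitions}
Let $M$ be a compact, connected, oriented three-manifold with empty or toral boundary. A class $\theta\in H^1(M;\Z)$ is \emph{fibered} if it is induced by a fibration $M\to S^1$, whose fibers may be disconnected. An oriented link is fibered exactly when the class taking the value one on every meridian is fibered. We use two standard facts.

\begin{enumerate}
\item[(F1)] The fibered classes are the integral points of a union of open cones~\cite{Thurston}. Hence, if $M$ fibers, it has a fibered class outside any given finite collection of hyperplanes.
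\item[(F2)] Suppose $M$ is irreducible and is cut into pieces along incompressible tori. Then a class is fibered if and only if its restriction to each piece is fibered. On a Seifert piece, a class which is non-zero on the regular fiber is fibered. See~\cite[Section~4]{EN}.
\end{enumerate}

Let $H=H_1(M;\Z)/\mathrm{Tors}$. The Alexander polynomial $\Delta_M\in\Z[H]$ is the order of the first homology of the $H$-cover of $M$. For a link exterior we write it as $\Delta_L(t_1,\dots,t_\ell)$. We write $\doteq$ for equality up to units.

Call an element of $\Z[H]$ \emph{$\theta$-monic} if its part of highest $\theta$-degree is a single monomial with coefficient $\pm1$. A product is $\theta$-monic if and only if its factors are. Note that $t_i-1$ is $\theta$-monic whenever $\theta_i\neq0$.

\begin{lemma}
\label{lemma:Monic}
If $\theta$ is fibered, then $\Delta_M$ is $\theta$-monic.
\end{lemma}

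\begin{proof}
This is well known, compare~\cite{Dunfield}. The fiber is compact, so the first homology of the $H$-cover is finitely generated over $\Z[\ker\theta]$. By the Cayley--Hamilton theorem it is annihilated by a $\theta$-monic element, and its order divides a power of that element.
\end{proof}

\subsection{Relationship with link Floer homology}
The converse holds for alternating links. This is a combination of results of Ozsv\'ath--Szab\'o and Ni.

\begin{prop}
\label{prop:Floer}
Let $L$ have $\ell\geq2$ components and a connected alternating diagram, and suppose that $\theta_i\neq0$ for all $i$. Then $\theta$ is fibered if and only if $\Delta_L$ is $\theta$-monic.
\end{prop}

\begin{proof}
One direction is Lemma~\ref{lemma:Monic}. For the other, reorient $L$ and double $\theta$, so that every $\theta_i>1$. By~\cite[Theorem~1.2]{OS}, the ranks of the groups $\HFLa(L,h)$ are the absolute values of the coefficients of
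$$\Delta_L\cdot\prod_{i=1}^\ell(t_i^{1/2}-t_i^{-1/2}).$$
This polynomial is $\theta$-monic. So $\theta$ attains its maximum on the support of $\HFLa(L)$ at a single point, and the group there has rank one.

By~\cite[Proposition~3.3]{OS}, there is a cable $L'$ of $L$, with $\theta_i$ strands along $L_i$, for which the total Alexander grading has the same property: it attains its maximum on the support of $\HFLa(L')$ at a single point, where the rank is one. By~\cite[Lemma~2.3]{OS}, the top non-zero knot Floer homology group of $L'$ has rank one.

The link $L$ is non-split~\cite{Menasco}, so the exterior of $L'$ is irreducible. Ni's theorem says that an oriented link with irreducible exterior and top group of rank one is fibered~\cite{Ni}; see also~\cite{Juhasz}. The class of this fibration restricts to $\theta$ on $X$, and so $\theta$ is fibered by (F2).
\end{proof}

\section{Proof of Theorem~\ref{thm:Criterion}}
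\label{sec:Criterion}

Reversing a component changes the signs of both $\theta_i$ and $w_i$, and so does not change the potential. We therefore assume in this section that every $\theta_i$ is positive.

At a crossing whose strands have weights $p$ and $q$, the potentials of the four corners, in cyclic order, have the form
$$s,\quad s+p,\quad s+p+q,\quad s+q.$$
Thus each crossing has a unique highest corner, and the two pairs of opposite corners have the same sum. If two opposite corners have potentials $\geq s$ and $>s$, then one of the other two has potential $>s$. This has two consequences. The regions in a component of $U_s$ are connected to one another across edges. Also, a region of potential $s$ which touches a component of $U_s$ shares an edge with it.

Direct each edge of the diagram from the crossing where it passes over to the crossing where it passes under. This gives a directed graph $\Gamma$, in which the boundary of every region is a closed directed walk. The two edges entering a crossing $v$ are the halves of its under-strand. We call them \emph{left} and \emph{right}, according to the side of the oriented over-strand on which they lie. Let $o(v)$ and $u(v)$ be the indices of the components passing over and under at $v$.

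An \emph{arborescence} is a spanning tree directed away from a root. Fix a crossing $v_0$. The following is the multi-variable form of Crowell's formula~\cite{Crowell}.

\begin{lemma}
\label{lemma:Crowell}
Give the left edge at $v$ the weight $-t_{o(v)}$, and the right edge the weight $1$. Then
$$(t_{u(v_0)}-1)\,\Delta_L\doteq\sum_T\prod_{e\in T}\mathrm{wt}(e),$$
where $T$ runs over the arborescences of $\Gamma$ rooted at $v_0$.
\end{lemma}

\begin{proof}
Each arc of the diagram passes over exactly one crossing, so the Wirtinger generators $x_v$ are indexed by the crossings. Let $l$ and $r$ be the tails of the left and right edges at $v$. The relation at $v$ is $x_vx_lx_v^{-1}=x_r$. (The opposite convention inverts all the variables, which changes $\Delta_L$ by a unit.) The corresponding row of the Fox matrix has entries $1-t_{u(v)}$, $t_{o(v)}$ and $-1$ in the columns $v$, $l$ and $r$. Deleting the row and column of $v_0$ leaves a minor equal to $(t_{o(v_0)}-1)\Delta_L$, up to a unit.

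Multiply each column $v$ by $t_{o(v)}-1$, and divide each row $v$ by $t_{u(v)}-1$. The three entries become $1-t_{o(v)}$, $t_{o(v)}$ and $-1$. This is the Laplacian of $\Gamma$ with the stated weights, so by the matrix-tree theorem its minor is the sum over arborescences. Each component passes over as often as it passes under. Hence the rescaling multiplies the minor by $(t_{u(v_0)}-1)/(t_{o(v_0)}-1)$.
\end{proof}

The sign of a term in Lemma~\ref{lemma:Crowell} is determined by its total degree, so no terms cancel. Therefore $\Delta_L$ is $\theta$-monic exactly when there is only one arborescence of highest $\theta$-degree.

Define the \emph{height} $m(e)$ of an edge to be the larger potential of its two sides. At a crossing $v$, the left edge is higher than the right edge by $\theta_{o(v)}$. An arborescence contains one of these two edges for each $v\neq v_0$. So its $\theta$-degree is $\sum_{e\in T}m(e)$, up to a constant independent of $T$.

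For an integer $s$, let $\Gamma_s$ be the spanning subgraph of $\Gamma$ formed by the edges of height at least $s$. Its edges are those on the boundaries of the regions of potential at least $s$. Hence each of its components is strongly connected. The components of $\Gamma_{s+1}$ correspond to the components of $U_s$, together with some isolated crossings.

Given a component $C$ of $\Gamma_s$, let $\overline C$ be obtained by contracting each component of $\Gamma_{s+1}$ in $C$ to a vertex. The edges of $\overline C$ are the edges of $C$ of height $s$, and each of them borders exactly one region of potential $s$. The boundary of such a region $R$ becomes a closed directed walk $W_R$ in $\overline C$, and these walks partition the edges. So $\overline C$ is a connected Eulerian digraph. The number $\tau(\overline C)$ of its arborescences with a given root is therefore positive and independent of the root.

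\begin{lemma}
\label{lemma:Count}
The number of arborescences of $\Gamma$ rooted at $v_0$ with highest $\theta$-degree is
$$\prod_s\ \prod_{C\subset\Gamma_s}\tau(\overline C).$$
\end{lemma}

\begin{proof}
Let $s_0$ be the least height. Up to a constant, the $\theta$-degree of $T$ is $\sum_{s>s_0}|T\cap\Gamma_s|$. The term $|T\cap\Gamma_s|$ is at most the size of a spanning forest of $\Gamma_s$, with equality exactly when $T\cap C$ is connected for each component $C$ of $\Gamma_s$. Call $T$ \emph{tight} if equality holds for all $s$. If tight arborescences exist, they are precisely the ones of highest degree.

We construct them by increasing $s$, starting from $\Gamma_{s_0}=\Gamma$ with root $v_0$. Suppose that a root $r_C$ has been assigned to a component $C$ of $\Gamma_s$. Choose an arborescence of $\overline C$ rooted at the image of $r_C$. This assigns a root to each component $C'\subset C$ of $\Gamma_{s+1}$: it is $r_C$ if $r_C\in C'$, and otherwise it is the head of the chosen edge entering $C'$. Continue until all components are single crossings. The chosen edges form a tight arborescence.

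Conversely, if $T$ is tight, then each $T\cap C$ is an arborescence of $C$, and it contracts to an arborescence of $\overline C$. So $T$ arises from exactly one sequence of choices. There are $\tau(\overline C)$ choices at $C$.
\end{proof}

\begin{lemma}
\label{lemma:Forest}
We have $\tau(\overline C)=1$ for every component $C$ of $\Gamma_s$ if and only if $\Lambda_s$ is a forest.
\end{lemma}

\begin{proof}
The vertices on $W_R$ are the components of $U_s$ joined to $R$ in $\Lambda_s$, together with the crossings at which $R$ is the highest corner. A vertex of the second kind is visited only once, and lies on no other walk.

Suppose that $\Lambda_s$ has a cycle $R_1,V_1,\dots,R_k,V_k$ with $k\geq2$, where the $V_j$ are components of $U_s$. The walk $W_{R_1}$ contains a simple directed path from $V_k$ to $V_1$. The union of $W_{R_2},\dots,W_{R_k}$ contains another, using different edges. By strong connectivity, each path extends to an arborescence rooted at $V_k$. These two arborescences differ, so $\tau(\overline C)\geq2$.

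Suppose now that $\Lambda_s$ is a forest. Then $\overline C$ is obtained by gluing the walks $W_R$ along vertices in the pattern of a tree, and $\tau(\overline C)=\prod_R\tau(W_R)$. Two components $V,V'$ of $U_s$ are disjoint connected sets outside the open disk $R$. By planarity, $W_R$ cannot visit them in the order $V,V',V,V'$. Hence $W_R$ is itself a union of simple directed cycles glued in the pattern of a tree, and $\tau(W_R)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Criterion}]
By Proposition~\ref{prop:Floer} and Lemma~\ref{lemma:Crowell}, the class $\theta$ is fibered if and only if the arborescence of highest degree is unique. By Lemmas~\ref{lemma:Count} and~\ref{lemma:Forest}, this holds if and only if every $\Lambda_s$ is a forest.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Algorithms}]
Only the values $s$ which occur as potentials need to be tested, and there are at most $N+2$ of them. This proves the first claim.

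The level graphs depend only on how the potentials are ordered. Consider the hyperplanes in $H^1(X;\R)$ on which two regions with different winding vectors have equal potential. There are $O(N^2)$ of them, they include the coordinate hyperplanes, and their coefficients are integers of size $O(N)$. By (F1), it suffices to test one integral class in each chamber. The chambers can be listed in time $N^{O(\ell)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}
\label{sec:Main}

Let $G$ be a directed graph without loops on the vertices $1,\dots,n$, where $n\geq2$. Call $G$ \emph{two-colorable} if its vertices can be divided into two sets, neither of which contains a directed cycle.

Deciding this is NP-complete~\cite{BFJKM}. Indeed, one can reduce from two-coloring three-uniform hypergraphs~\cite{Schaefer} as follows. For each hyperedge, add a directed triangle on three new vertices. Join these to the three vertices of the hyperedge, one to each, by pairs of opposite arcs.

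For non-zero numbers $b$ and $c$, we have $b(b-c)>0$ if and only if $b$ and $c$ have opposite signs or $|b|>|c|$. Hence $G$ is two-colorable if and only if there are non-zero numbers $u_1,\dots,u_n$ with
\begin{equation}
\label{eq:Constraint}
u_i(u_i-u_j)>0\quad\text{for every arc $i\to j$.}
\end{equation}
The signs give the colors, and the absolute values order each color class. We will build a link whose level graphs impose these inequalities.

\begin{prop}
\label{prop:Construction}
From $G$ one can compute, in polynomial time, a connected alternating diagram of a link $L$ and an odd integer $m$, bounded by a polynomial in $n$, with the following properties.
\begin{enumerate}
\item The diagram is prime, and each component has at least $38$ edges which do not border a bigon.
\item All linking numbers of $L$ vanish.
\item If $X$ fibers, then $G$ is two-colorable.
\item If $G$ is two-colorable, then $X$ has a fibered class for which every $\theta_i$ is odd and $|\theta_i|\leq m$.
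\end{enumerate}
\end{prop}

A connected projection determines an alternating link up to mirror image, so it suffices to draw curves on $S^2$. We do this in three steps.

\subsection{The constraints}
For $i=1,\dots,n$, let $P_i$ be the cross
$$\big([0,n+1]\times[i-\tfrac14,i+\tfrac14]\big)\cup\big([i-\tfrac14,i+\tfrac14]\times[0,n+1]\big),$$
and let $K_i$ be its boundary, oriented counterclockwise. For $i\neq j$, the curves $K_i$ and $K_j$ cross in eight points.

For each arc $i\to j$ of $G$, put a full twist in the horizontal arm of $P_i$, at the place where it lies inside the vertical arm of $P_j$. This adds two self-crossings to $K_i$. Choose a disk $Q$ containing these two crossings and the two crossings of the arm with the left side of the vertical arm of $P_j$. We call $Q$ a \emph{box}.

The curves cut $Q$ into eight regions, arranged as on the left below. The vertical line is part of $K_j$, and the middle row is the twisted arm of $P_i$. If a class takes the values $b$ on $K_i$ and $c$ on $K_j$, then the potentials, up to a constant, are as on the right.
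$$
\begin{array}{c|ccc}
A_1& &R_1& \\ \hline
A_2&B_1&B_2&B_3\\ \hline
A_3& &R_2&
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
-c& &0& \\ \hline
b-c&b&-b&b\\ \hline
-c& &0&
\end{array}
$$
The pairs of these regions which share an edge are
$$A_1A_2,\quad A_2A_3,\quad A_2B_1,\quad A_1R_1,\quad A_3R_2,\quad B_kR_1,\quad B_kR_2\qquad(k=1,2,3).$$
Every region except $B_1$ and $B_2$ meets $\partial Q$. The pairs with equal winding vectors are
\begin{equation}
\label{eq:Pairs}
\{R_1,R_2\},\qquad\{B_1,B_3\},\qquad\{A_1,A_3\}.
\end{equation}

\subsection{Separating the other regions}
A cycle in a level graph needs two regions of equal potential. We now add curves so that the pairs~\eqref{eq:Pairs} are the only regions with equal winding vectors.

Collapse each box to a six-valent vertex. Choose a simplicial triangulation of $S^2$ which contains the resulting graph as a subcomplex, and in which the box vertices are at distance at least three from one another. For instance, triangulate the faces and take two barycentric subdivisions. The size is polynomial in $n$.

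For each vertex $z$, let $C_z$ be the boundary of a thin neighborhood of the dual cell of $z$. Orient it so that the cell lies on its left. These circles cut $S^2$ into \emph{zones}: a \emph{core} for each vertex, a \emph{strip} for each edge, and a \emph{triangle} for each face. The zone of a simplex lies inside $C_z$ exactly when $z$ is a vertex of that simplex. We identify each box with the core of its vertex.

The curves $K_i$ miss the triangles, and they cross each strip at most once. A core other than a box meets them in nothing, in one arc, or in a crossing of two different curves. Regions in different zones are distinguished by the circles $C_z$. Regions in the same zone, other than a box, are distinguished by the curves $K_i$. So the only pairs with equal winding vectors are those in~\eqref{eq:Pairs}. The same description shows that the projection is connected, and that two regions share at most one edge.

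The regions in the strips and triangles around a box $Q$ form a cyclic chain, in which consecutive regions share an edge. We call this the \emph{ring} of $Q$. Let $z$ be the vertex of $Q$. The potential of a region in the ring is the potential of some region of $Q$, plus the values of $\theta$ on one or two circles $C_{z'}$ with $z'$ adjacent to $z$.

\subsection{Removing the linking numbers}
Call a crossing \emph{free} if it does not lie in a closed box. A free crossing involves two different curves.

For any two curves, at least half of their crossings are free. For $K_i$ and $K_j$, at most four of the eight crossings lie in boxes. The two crossings of $C_z$ and $C_{z'}$ lie on the cores of the two vertices opposite the edge $zz'$. Each passage of $K_i$ through $z$ gives two crossings with $C_z$, lying on the cores of two neighbors of $z$. In the last two cases the two vertices are at distance at most two, so at most one of them is a box vertex. In particular, every curve has a free crossing.

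In a connected alternating diagram, the sign of a crossing is determined by the checkerboard color of the corner to the right of both strands. That color is the parity of the sum of the coordinates of the winding vector.

Take $21$ great circles in general position. Any two of them cross at antipodal points, which are separated by each of the other $19$. So these two crossings have opposite signs. Remove a small disk around one crossing. What remains is a disk $\mathcal A$ containing two arcs, which cross once, and $19$ circles.

Replacing a small neighborhood of a free crossing by $\mathcal A$ has the following effects.
\begin{itemize}
\item The crossing between the two old curves changes sign, since $19$ new circles separate it from $\partial\mathcal A$. The other old crossings keep their signs.
\item Each new circle has linking number zero with every other curve.
\item No new pair of regions has equal winding vectors, and two regions still share at most one edge. This is because the faces of an arrangement of great circles are convex polygons, each determined by the side of each circle on which it lies.
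\item Each of the $21$ curves has at least $38$ edges inside $\mathcal A$, and none of these borders a bigon.
\item The boxes are unchanged. Their rings remain cyclic chains with the same potentials.
\end{itemize}
The operation can be repeated at the crossing of the two arcs in $\mathcal A$. By performing it once or twice at every free crossing of the previous step, we can give these crossings any signs we like. Two curves cross an even number of times, and at least half of these crossings are free. So we can choose the signs to make every linking number zero.

Let $L$ be the resulting alternating link. Its diagram is prime, because two regions share at most one edge. Thus parts (1) and (2) of Proposition~\ref{prop:Construction} hold.

\subsection{The level graphs}
Fix a class $\theta$ which is non-zero on every meridian. Consider the box $Q$ of an arc $i\to j$, with $b$, $c$ and the potentials as above.

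\begin{lemma}
\label{lemma:Bad}
If $b(b-c)<0$, then $\Lambda_0$ contains a cycle.
\end{lemma}

\begin{proof}
Suppose $b>0$ and $b-c<0$. The neighbors of $B_1$ are $A_2$, $R_1$ and $R_2$, and none has positive potential. So $B_1$ is a component of $U_0$, and $B_3$ lies in a different one. Both border $R_1$ and $R_2$.

Suppose $b<0$ and $b-c>0$, so that $-c>0$. Then $B_2$ is a component of $U_0$, and $A_1\cup A_2\cup A_3$ lies in a different one. Again both border $R_1$ and $R_2$.
\end{proof}

\begin{lemma}
\label{lemma:Good}
Suppose that $b(b-c)>0$, and that regions with different winding vectors have different potentials. Suppose also that the ring of $Q$ is higher than every region of $Q$ if $b>0$, and lower than every region of $Q$ if $b<0$. Then $\Lambda_0$, $\Lambda_b$ and $\Lambda_{-c}$ are forests.
\end{lemma}

\begin{proof}
At each of these levels $s$ there are exactly two regions. A cycle would require two components of $U_s$, each bordering both of them.

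Let $b>0$, so that $b-c>0$. One component of $U_s$ contains the ring. Any other component meeting $Q$ consists of regions among $B_1$ and $B_2$. These do not border $B_3$, $A_1$ or $A_3$, so there is no cycle at level $b$ or $-c$. At level $0$, the region $B_2$ is not in $U_0$, and $B_1$ is joined to the ring through $A_2$. So there is no cycle there either.

Let $b<0$, so that $b-c<0$. Now the ring is not in $U_s$, and every component of $U_s$ meeting $Q$ lies in $Q$. At level $0$, the regions $A_2$, $B_1$ and $B_3$ are not in $U_0$, so $B_2$ is the only component bordering both $R_1$ and $R_2$. At level $b$, the only higher neighbors of $B_3$ are $R_1$ and $R_2$, and these are joined through $B_2$. At level $-c$, the only neighbor of $A_1$ which can be higher is $R_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Construction}]
It remains to prove (3) and (4). Write $u_i$ for the value of $\theta$ on the meridian of $K_i$.

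Suppose that $X$ fibers. By (F1), there is a fibered class which is non-zero on every meridian and has the $u_i$ distinct. By Theorem~\ref{thm:Criterion} and Lemma~\ref{lemma:Bad}, the $u_i$ satisfy~\eqref{eq:Constraint}. So $G$ is two-colorable.

For (4), let $r$ be the number of regions, and put $M=4r^2$ and $m=(4n+5)M+1$. Suppose that $G$ is two-colorable. Record the colors by signs $\epsilon_i$. Choose distinct $\rho_i\in\{1,\dots,n\}$ with $\rho_i>\rho_j$ for every arc $i\to j$ within a color class. We seek a class whose values lie in the following intervals.
\begin{itemize}
\item On $K_i$, we ask that $\rho_iM<\epsilon_iu_i<(\rho_i+1)M$.
\item If $z'$ is adjacent to the box vertex of an arc $i\to j$, we ask that the value on $C_{z'}$, multiplied by $\epsilon_i$, lie between $(4n+4)M$ and $(4n+5)M$. This is consistent, since $z'$ is adjacent to at most one box vertex.
\item On every other curve, we ask that the value lie between $0$ and $M$.
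\end{itemize}
Each interval contains $2r^2$ odd integers. The differences of distinct winding vectors give fewer than $r^2$ non-zero linear forms, and their product cannot vanish on this whole grid. So we can choose odd values for which regions with different winding vectors have different potentials.

The $u_i$ satisfy~\eqref{eq:Constraint}. Two potentials in a box differ by less than $(4n+4)M$, so each ring is higher or lower than its box as Lemma~\ref{lemma:Good} requires. Hence the level graphs containing the pairs~\eqref{eq:Pairs} are forests. Every other level contains at most one region, so its level graph is a forest too. By Theorem~\ref{thm:Criterion}, the class is fibered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Proposition~\ref{prop:Construction} reduces two-colorability to fibering. The link $L$ has a connected, prime, alternating diagram and more than two components, so it is hyperbolic by Menasco's theorem~\cite{Menasco}.

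It remains to see that the problem is in NP. An alternating knot is fibered if and only if its Alexander polynomial is monic~\cite{Murasugi}, which can be tested in polynomial time. For $\ell\geq2$, if $X$ fibers then one of the chambers in the proof of Corollary~\ref{cor:Algorithms} consists of classes whose level graphs are forests. That chamber is defined by strict homogeneous linear inequalities with coefficients of size $O(N)$. So it contains an integral class of polynomial bit length. This class is a certificate, and it can be checked in polynomial time.
\end{proof}

\section{On closed manifolds and fibered links}
\label{sec:Closed}

Let $L$ and $m$ be as in Proposition~\ref{prop:Construction}, and let $\lambda_i$ be the Seifert longitude of $L_i$. Since the linking numbers vanish, every class in $H^1(X;\Z)$ vanishes on every $\lambda_i$.

\begin{proof}[Proof of Theorem~\ref{thm:Closed}(1)]
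Let $Y$ be the result of zero-surgery on every component of $L$. Then $H^1(Y;\Z)=H^1(X;\Z)$. One can triangulate $X$ in polynomial time~\cite{HLP}, with the longitudes as edge paths of polynomial length, and hence one can triangulate $Y$ in polynomial time.

To see that $Y$ is hyperbolic, we use a theorem of Lackenby~\cite[Theorem~5.1]{LackenbyWord}. For a component $K$ of a link with a connected, prime, alternating diagram, let $t(K)$ be half the number of edges of $K$ which do not border a bigon. If the surgery coefficient $p/q$ on each $K$ satisfies $|q|>8/t(K)$, then the surgered manifold is irreducible, atoroidal and not Seifert fibered. In our case $t(K)\geq19$ and $q=1$. As $b_1(Y)>0$, the manifold $Y$ is Haken, and so it is hyperbolic by Thurston's hyperbolization theorem.

Suppose that $X$ fibers. Choose a fibered class with all $\theta_i\neq0$. The fibers meet the boundary in longitudes, so the fibration extends over $Y$.

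Conversely, suppose that $Y$ fibers, and choose a fibered class with all $\theta_i\neq0$. Then $\Delta_Y$ is $\theta$-monic by Lemma~\ref{lemma:Monic}. The core of the $i^{th}$ surgery torus represents $\pm\mu_i$, and $b_1(Y)\geq2$. So the gluing formula for torsion~\cite{Turaev} gives
$$\Delta_L\doteq\Delta_Y\cdot\prod_{i=1}^\ell(t_i-1).$$
Thus $\Delta_L$ is $\theta$-monic, and $X$ fibers by Proposition~\ref{prop:Floer}. It follows that $Y$ fibers if and only if $G$ is two-colorable.
\end{proof}

For the second part we cable once more, now to turn a choice of class into a choice of orientation.

\begin{proof}[Proof of Theorem~\ref{thm:Closed}(2)]
Let $L'$ be obtained by replacing each $L_i$ with $m$ parallel copies of the curve $\lambda_i+\mu_i$. It has a diagram of polynomial size. Its exterior is the union of $X$ and, for each $i$, a Seifert piece with regular fiber $\lambda_i+\mu_i$.

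An orientation of $L'$ determines the class which is one on every oriented meridian. Let $\theta$ be the restriction of this class to $X$. Then $\theta_i$ is a sum of $m$ signs, and so it is odd. Every $\theta$ with all $\theta_i$ odd and $|\theta_i|\leq m$ arises in this way.

The value on the $i^{th}$ regular fiber is $\theta(\lambda_i+\mu_i)=\theta_i\neq0$. By (F2), the oriented link is fibered if and only if $\theta$ is fibered. By parts (3) and (4) of Proposition~\ref{prop:Construction}, the link $L'$ has a fibered orientation if and only if $G$ is two-colorable.
\end{proof}

\section{Examples}
\label{sec:Examples}

\subsection{Torus links}
Consider the standard diagram of the $(2,2k)$ torus link with $k\geq2$. Orient the strands in parallel, and give them non-zero weights $a$ and $b$. The two large regions have potentials $0$ and $a+b$. There are $k$ bigons of potential $a$ and $k$ of potential $b$.

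At the level of a bigon, its higher neighbors lie in a single component of $U_s$, so there is no cycle. The two large regions have the same potential only when $a+b=0$. In that case the $k$ positive bigons are separate components of $U_0$, and each borders both large regions. So the class is fibered if and only if $a+b\neq0$. This agrees with the Seifert structure, since the value on the regular fiber is $k(a+b)$.

\subsection{Alternating chains}
Consider $\ell\geq3$ disks arranged in a ring, each overlapping only its two neighbors. Let $L$ be the alternating link formed by their boundaries, oriented counterclockwise, and let $\theta$ be generic. The potentials are $\theta_i$ on the disks, $\theta_i+\theta_{i+1}$ on the overlaps, and $0$ on both the inner and the outer region.

The components of $U_0$ correspond to the maximal runs of positive terms in the cyclic sequence $\theta_1,\dots,\theta_\ell$. Each of them borders both regions of potential zero. Hence $\theta$ is fibered if and only if this sequence changes sign at most twice. If it changes sign $2k\geq2$ times, then Lemma~\ref{lemma:Count} shows that the leading coefficient of $\Delta_L$ in the direction $\theta$ is $\pm k$.

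\end{document}
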